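\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Ann}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Len}{Len}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{A Short Proof of the Almost Sure Convergence of\\
Liouville First Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
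\emph{Liouville first passage percolation (LFPP)} approximates the Liouville
quantum gravity metric by weighting Euclidean length with the exponential of a
mollified Gaussian free field. In the subcritical phase, Gwynne and Miller proved
that rescaled LFPP converges locally uniformly in probability, and Devlin
strengthened this to almost sure convergence. We give a short proof of Devlin's
theorem. The earlier proof starts from the up-to-constants comparison of Ding and
Gwynne and improves the constant by iteration. Ours uses neither step: one pass
along a path, through annuli of large modulus, gives a Lipschitz constant
arbitrarily close to $1$.
\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Liouville quantum gravity} (LQG) with parameter $\gamma\in(0,2)$ is the
random geometry formally described by the tensor
$e^{\gamma h}(\mathrm{d}x^2+\mathrm{d}y^2)$, with $h$ a Gaussian free field (GFF).
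Because $h$ has no pointwise values, distances in this geometry are defined by
smoothing the field and passing to a limit. This note is about the sense in which
that limit exists.

Throughout, $h$ is a whole-plane GFF whose average over the unit circle is zero.
Put $Q\coloneqq 2/\gamma+\gamma/2>2$ and $\xi\coloneqq\gamma/d_\gamma$, where
$d_\gamma$ is the dimension of $\gamma$-LQG. As $\gamma$ ranges over $(0,2)$, $\xi$
ranges over the subcritical interval $(0,\xi_{\mathrm{crit}})$. The mollified field
and the \emph{Liouville first passage percolation} (LFPP) metric are
\[
  h_\ep^*(z)\coloneqq\frac{1}{\pi\ep^2}\int_\CC h(w)e^{-|z-w|^2/\ep^2}\dd w,
  \qquad
  D_h^\ep(z,w)\coloneqq\inf_{P\colon z\to w}\int_0^1
  e^{\xi h_\ep^*(P(t))}|P'(t)|\dd t .
\]
Here $h^*_\ep(z)$ is taken jointly continuous in $(\ep,z)$, and $P$ runs over
piecewise $C^1$ paths. The same formulas define $D^\ep_{h+f}$ for a bounded
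continuous function $f$. Let $\fa_\ep$ be the median of the infimal
$D_h^\ep$-length of a left-right crossing of $[0,1]^2$.

Ding, Dub\'edat, Dunlap and Falconet \cite{DDDF} proved that the metrics
$\fa_\ep^{-1}D_h^\ep$ are tight. Using this and \cite{DFGPS,GMconfluence,GMlocal},
Gwynne and Miller \cite[Theorems 1.1 and 1.2]{GMunique} constructed the
\emph{LQG metric} $D_h$ and proved that
\begin{equation}\label{eq:inprob}
  \fa_\ep^{-1}D_h^\ep\to D_h\quad
  \text{in probability, uniformly on compact subsets of }\CC\times\CC .
\end{equation}
The normalization satisfies
\begin{equation}\label{eq:exponent}
  \fa_\ep=\ep^{1-\xi Q+o(1)}\quad\text{as }\ep\to0;
\end{equation}
see \cite[Corollary 1.11]{GMunique} and \cite[Proposition 1.1]{DGtight}. Gwynne and
Miller asked whether the convergence in \eqref{eq:inprob} is almost sure
\cite[Problem 7.7]{GMunique}, and Devlin \cite{Devlin} proved that it is. Our
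purpose is to give a simpler proof of this result.

\begin{thm}[Devlin]\label{thm:main}
Let $\xi\in(0,\xi_{\mathrm{crit}})$. Almost surely, for every bounded continuous
$f\colon\CC\to\RR$,
\[
  \fa_\ep^{-1}D_{h+f}^\ep\to D_{h+f}\quad
  \text{uniformly on compact subsets of $\CC\times\CC$ as $\ep\to0$.}
\]
\end{thm}

The limit is taken over all real $\ep>0$. Since the exceptional event does not
depend on $f$, the theorem covers a whole-plane GFF plus any random bounded
continuous function.

\subsection{Axioms of LQG Metrics}

For a metric $d$ on $\CC$, write $\Len(P;d)$ for the $d$-length of a path $P$. The
\emph{internal metric} $d(u,v;Y)$ is the infimum of $\Len(P;d)$ over paths from $u$
to $v$ in the set $Y$. By a \emph{length metric} we mean a metric on $\CC$ that
induces the Euclidean topology and satisfies $d=d(\cdot,\cdot;\CC)$. By
\cite[Theorem 1.2]{GMunique}, the LQG metric has the following properties, for $h$
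and also for $h$ plus a random continuous function.

\begin{enumerate}[label=\Roman*.,ref=\Roman*]
\item \textbf{Length space.} With probability one, $D_h$ is a length metric.
\item\label{ax:local} \textbf{Locality.} For each fixed open set $U$, the
  restriction $h|_U$ almost surely determines $D_h(\cdot,\cdot;U)$.
\item\label{ax:weyl} \textbf{Weyl scaling.} With probability one, for all
  continuous $f$, the distance $D_{h+f}(u,v)$ is the infimum of
  $\int e^{\xi f(P(t))}\dd t$ over paths $P$ from $u$ to $v$ parameterized by
  $D_h$-length.
\item\label{ax:coord} \textbf{Coordinate change.} For fixed $z\in\CC$ and $r>0$,
  with probability one $D_h(z+ru,z+rv)=D_{h(z+r\cdot)+Q\log r}(u,v)$ for all $u,v$.
\end{enumerate}

\subsection{Outline of the Proof}

We keep the general plan of \cite{Devlin}. After rescaling, \eqref{eq:inprob} says
that LFPP and $D_h$ are likely to be nearly proportional on an annulus of size
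$r\gg\ep$. Concentric annuli are nearly independent, so outside an event of
polynomially small probability every point of a compact set is surrounded by many
such annuli. One turns this into a global comparison, applies Borel--Cantelli along
a polynomial sequence of values of $\ep$, and interpolates.

The difficulty lies in the global comparison. In \cite{Devlin} the annuli are
narrow, and their crossings are only known to make up a fixed fraction of a
geodesic. The remainder is controlled by the up-to-constants theorem of Ding and
Gwynne \cite{DGconst}. This improves the Lipschitz constant slightly, and the step
is iterated over successive ranges of scales, adapting an argument from
\cite{GMconformal}. A further iteration shows that the constant of
proportionality, which depends on $r$, is close to $\fa_\ep$ at enough scales. We
know of no other proof. The later paper \cite{DevlinConformal} quotes the theorem
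and uses the same multiscale method. Two observations let us dispense with
\cite{DGconst} and with both iterations.

\begin{enumerate}
\item \emph{A wide annulus contains a short circle.} Suppose an annulus contains
  $k$ disjoint concentric annuli, each containing a circle whose diameter is at
  most $A$ times the distance across it. By the pigeonhole principle, one of these
  circles has diameter at most $A/k$ times the distance across the wide annulus.
  Joining consecutive pieces of a path through such circles costs only a factor
  $1+A/k$, and no remainder is left to estimate.
\item \emph{Normalize by a median.} Divide LFPP by the median, over the scales in
  use, of the constants of proportionality. If more than half of the scales around
  a point are good, there is a good scale on each side of the median. One gives
  the upper bound and the other the lower bound. The median is compared with
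  $\fa_\ep$ only at the end, directly from \eqref{eq:inprob}.
\end{enumerate}

Joining paths through circles is the method of the bi-Lipschitz criterion
\cite[Theorem 1.6]{GMlocal} and of \cite{DGconst}. Our event $F_t(z)$ and
Lemma~\ref{lem:chain} are modeled on that criterion. The idea of selecting a
positive fraction of the scales according to the size of their constants appears
in \cite{DGconst,Devlin}, and our use of $Q>2$ to bound very short segments is
taken from \cite{Devlin}.

Apart from basic facts about the GFF and Gaussian processes, the results we use
without proof are \eqref{eq:inprob}, \eqref{eq:exponent}, the axioms, and
Lemma~\ref{lem:indep}.

\section{Preliminaries}

\subsection{Notation and Scaling}

We write $B_r(z)$ for the open Euclidean disk and
$\Ann_{r,r'}(z)\coloneqq B_{r'}(z)\setminus\overline{B_r(z)}$. If $d$ is a length
metric and $U$ is open and connected, then $d(u,v;U)=d(u,v)$ whenever $u\in U$ and
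$d(u,v)<d(u,\partial U)$. In particular $d(\cdot,\cdot;U)$ is finite and continuous.

Let $h_r(z)$ be the average of $h$ over $\partial B_r(z)$, taken jointly continuous
in $(r,z)$ \cite[Proposition 3.1]{DS}. For fixed $z$ and $r$, the field
$H\coloneqq h(z+r\cdot)-h_r(z)$ has the law of $h$, and axioms~\ref{ax:weyl}
and~\ref{ax:coord} give
\begin{equation}\label{eq:scale}
  D_h(z+ru,z+rv)=r^{\xi Q}e^{\xi h_r(z)}D_H(u,v).
\end{equation}
For $R>1$, the average $h_R(0)$ is centered Gaussian with variance $\log R$, so
\eqref{eq:scale} shows that $D_h(\partial B_{R/2}(0),\partial B_R(0))\to\infty$ in
probability. The distance from a compact set to $\partial B_R(0)$ is eventually
nondecreasing in $R$. Hence, almost surely,
\begin{equation}\label{eq:proper}
  \lim_{R\to\infty}D_h(K,\partial B_R(0))=\infty
  \quad\text{for every compact }K\subset\CC .
\end{equation}

\subsection{Independence Across Concentric Annuli}

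The next statement is \cite[Lemma 3.1(1)]{GMlocal} with $s_1=1/N$, $s_2=1/2$ and
$b=9/10$, translated to the point $z$.

\begin{lemma}\label{lem:indep}
Given $N\ge4$ and $a>0$, there are $p\in(0,1)$ and $C>0$ with the following
property. Let $z\in\CC$ and let $\cR$ be a set of $J$ integer powers of $N$. For
$r\in\cR$, let $E_r$ be an event of probability at least $p$ that is determined by
$(h-h_{Nr}(z))|_{\Ann_{r,Nr/2}(z)}$. Then
\[
  \PP[\text{more than $J/10$ of the events $E_r$ fail}]\le CN^{-aJ}.
\]
\end{lemma}

\subsection{Localized Approximation of LFPP}

As in \cite[Section 2.1]{DFGPS}, we write $h^*_\ep$ in polar coordinates and
truncate it to obtain a local function of $h$. We truncate at the scale $r$ of the
annulus under study, which keeps the scaling exact:
\begin{equation}\label{eq:polar}
  h_\ep^*(x)=\int_0^\infty 2se^{-s^2}h_{\ep s}(x)\dd s,
  \qquad
  \hat h_{\ep,r}(x)\coloneqq\int_0^\infty 2se^{-s^2}h_{\min\{\ep s,r\}}(x)\dd s .
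\end{equation}
Adding a constant to $h$ adds the same constant to $\hat h_{\ep,r}$. Set
\[
  c_{\ep,r}\coloneqq r^{1-\xi Q}\fa_{\ep/r},
  \qquad
  \hat D_h^{\ep,r}(u,v)\coloneqq c_{\ep,r}^{-1}\inf_{P\colon u\to v}
  \int_0^1e^{\xi\hat h_{\ep,r}(P(t))}|P'(t)|\dd t .
\]
With $H$ as in \eqref{eq:scale}, we have
$\hat h_{\ep,r}(z+rx)=\hat H_{\ep/r,1}(x)+h_r(z)$, and therefore
\begin{equation}\label{eq:scalehat}
  \hat D_h^{\ep,r}(z+ru,z+rv)=r^{\xi Q}e^{\xi h_r(z)}\hat D_H^{\ep/r,1}(u,v).
\end{equation}
Fix $q\in(2,Q)$ for the rest of the paper.

\begin{lemma}\label{lem:field}
Almost surely, for every $R>0$ there is a random $M<\infty$ such that for all
$x\in B_R(0)$, $\ep\in(0,1/2]$ and $r\in[\ep,1]$,
\[
  |h_\ep^*(x)|\le q\log\ep^{-1}+M,\qquad
  |\partial_\ep h_\ep^*(x)|\le\frac M\ep\log\ep^{-1},\qquad
  |h_\ep^*(x)-\hat h_{\ep,r}(x)|\le\frac{M\ep}{r}\log\ep^{-1}.
\]
\end{lemma}

\begin{proof}
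It suffices to treat a fixed $R$. We start with the standard bound (compare
\cite{HMP})
\begin{equation}\label{eq:circle}
  |h_t(x)|\le q|\log t|+M\quad\text{for all }t>0,\ x\in B_R(0).
\end{equation}
For $k\in\ZZ$, cover $B_R(0)$ by $O(e^{2|k|})$ disks $B_{e^k}(y)$ with
$y\in B_R(0)$. Each $h_{e^k}(y)$ is centered Gaussian with variance at most
$|k|+O(1)$. Let $X_{k,y}$ be the supremum of $|h_t(x)-h_{e^k}(y)|$ over
$x\in B_{e^k}(y)$ and $t\in[e^k,e^{k+1}]$. Its law does not depend on $k$ or $y$,
and it has a Gaussian tail by Fernique's theorem. For $q'\in(2,q)$, the probability
that $|h_{e^k}(y)|>q'|k|$ or $X_{k,y}>(q-q')|k|$ for one of the centers $y$ is thus
$O(e^{(2-(q')^2/2)|k|})$. Borel--Cantelli and continuity give \eqref{eq:circle}.

Inserting \eqref{eq:circle} into \eqref{eq:polar} proves the first estimate, with a
larger $M$. The second follows in the same way from
$\ep\,\partial_\ep h_\ep^*(x)=\int_0^\infty4s(s^2-1)e^{-s^2}h_{\ep s}(x)\dd s$.
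For the third, the integrands in \eqref{eq:polar} differ only where $s\ep/r>1$, so
\[
  |h_\ep^*(x)-\hat h_{\ep,r}(x)|\le\int_1^\infty\frac{s\ep}{r}\,2se^{-s^2}
  \bigl(2q\log\ep^{-1}+q\log s+2M\bigr)\dd s . \qedhere
\]
\end{proof}

\section{Setup for Theorem \ref{thm:main}}

In this section we compare the two metrics, with a normalization of LFPP that is
not yet identified.

\begin{prop}\label{prop:compare}
For each $\lambda>1$ there are deterministic numbers $b_\ep>0$ such that, almost
surely, the following holds for every bounded continuous $f$ and every $R>0$. Let
$(d,d')$ be either ordering of the metrics $D_{h+f}$ and $b_\ep^{-1}D_{h+f}^\ep$.
Then, as $\ep\to0$,
\[
  d'(P(0),P(1))\le\lambda\Len(P;d)+o(1),
\]
uniformly over all paths $P\colon[0,1]\to\overline{B_R(0)}$.
\end{prop}

We use two kinds of events. The first concerns $D_h$ alone, on an annulus of fixed
modulus. The second compares the two metrics on a wide annulus.

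\begin{defn}\label{def:events}
Let $\delta\in(0,1)$ and $A>0$, and put
$m\coloneqq\max\{12,\lceil2A/\delta\rceil\}$ and $N\coloneqq4^m$. Define
\[
  V_r(z)\coloneqq\Ann_{3r,Nr/6}(z)\ \subset\ U_r(z)\coloneqq\Ann_{2r,Nr/4}(z).
\]
\begin{enumerate}
\item $F_t(z)$ is the event that
\[
  D_h(u,v;\Ann_{t,2t}(z))\le A\,D_h(\partial B_t(z),\partial B_{2t}(z))
  \quad\text{for all }u,v\in\partial B_{3t/2}(z).
\]
\item $G_{r,\ep}(z)$ is the event that, for both orderings $(d,d')$ of $D_h$ and
$\hat D_h^{\ep,r}$,
\[
  d'(u,v;U_r(z))\le(1+\delta)\,d(u,v;V_r(z))
  \quad\text{for all $u,v\in V_r(z)$ with $|u-v|\ge r$.}
\]
\end{enumerate}
The scale $r$ is \emph{good for $(z,\ep)$} if $G_{r,\ep}(z)$ occurs and at most
$m/3$ of the events $F_{4^ir}(z)$, $0\le i<m$, fail.
\end{defn}

Neither event changes when a constant is added to $h$. The distance across an
annulus is determined by the internal metric on that annulus. Also,
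$\hat h_{\ep,r}$ on $U_r(z)$ only involves averages over circles in
$\Ann_{r,Nr/2}(z)$. By axiom~\ref{ax:local}, the events $G_{r,\ep}(z)$ therefore
satisfy the measurability hypothesis of Lemma~\ref{lem:indep}, and the events
$F_t(z)$ satisfy it with $4$ in place of $N$.

\subsection{Choosing the Parameters in Definition \ref{def:events}}

Fix $\zeta\in(0,1/2)$ with $2\zeta<\xi(Q-q)$. Let $\cR_n$ be the set of integer
powers of $N$ in $[n^{\zeta-1},n^{2\zeta-1}]$.

\begin{lemma}\label{lem:most}
There is an $A>0$ such that the following holds almost surely for each fixed
$\delta\in(0,1)$. For every $R>0$, all sufficiently large integers $n$ and all
$z\in n^{-1}\ZZ^2\cap B_R(0)$, more than half of the scales in $\cR_n$ are good for
$(z,1/n)$.
\end{lemma}

The proof needs a version of \eqref{eq:inprob} for internal metrics.

\begin{lemma}\label{lem:G}
For fixed $\delta$ and $A$, the probability of $G_{r,\ep}(z)$ depends only on
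$\ep/r$ and tends to $1$ as $\ep/r\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:scale} and \eqref{eq:scalehat} we may take $z=0$ and $r=1$. Write
$U=U_1(0)$, $V=V_1(0)$ and $\eta=\delta/5$. Let $\sigma>0$ be the minimum of
$D_h(u,v)$ over $u,v\in\overline U$ with $|u-v|\ge1$. By \eqref{eq:inprob}, with
probability tending to $1$,
\[
  |\fa_\ep^{-1}D_h^\ep-D_h|\le\eta^2\sigma
  \quad\text{on }\overline U\times\overline U .
\]
Assume this, and let $(d,d')$ be either ordering of $D_h$ and
$\fa_\ep^{-1}D_h^\ep$. Every pair in $\overline U$ at Euclidean distance at least
$1$ is then at distance at least $\sigma/2$ in both metrics. In particular
$d'(V,\partial U)\ge\sigma/2$.

Take a path in $V$ of finite $d$-length $L$ from $u$ to $v$, where $|u-v|\ge1$, so
that $L\ge\sigma/2$. Cut it into $\lceil L/(\eta\sigma)\rceil$ pieces of $d$-length
at most $\eta\sigma$. The $d'$-distance between the ends of a piece is at most
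$(1+\eta)\eta\sigma<\sigma/2$, so it equals their internal distance in $U$. Summing,
\[
  d'(u,v;U)\le(1+\eta)(L+\eta\sigma)\le(1+\eta)(1+2\eta)L .
\]
By Lemma~\ref{lem:field}, replacing $\fa_\ep^{-1}D_h^\ep$ with $\hat D_h^{\ep,1}$
changes the lengths of paths in $U$ by factors that almost surely tend to $1$
uniformly. Since $(1+\eta)(1+2\eta)<1+\delta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:most}]
Let $a\coloneqq4/\zeta$. By \eqref{eq:scale}, $\PP[F_t(z)]$ does not depend on $t$
or $z$. It tends to $1$ as $A\to\infty$, because the internal diameter of the circle
is finite and the distance across the annulus is positive. Choose $A$ so that this
probability is at least the threshold $p$ that Lemma~\ref{lem:indep} gives for the
pair $(4,a)$. This choice does not involve $m$ or $N$, which are now determined by
$A$ and $\delta$. By Lemma~\ref{lem:G}, for large $n$ the events $G_{r,1/n}(z)$,
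$r\in\cR_n$, all have probability at least the threshold for the pair $(N,a)$.

Let $J\coloneqq\#\cR_n\ge\zeta\log_Nn-1$. The numbers $4^ir$, with $r\in\cR_n$ and
$0\le i<m$, are $mJ$ distinct powers of $4$. Apply Lemma~\ref{lem:indep} to each of
the two families of events. Outside an event of probability
$O(N^{-aJ})=O(n^{-4})$, at most $mJ/10$ of the events $F_{4^ir}(z)$ fail and at most
$J/10$ of the events $G_{r,1/n}(z)$ fail. The number of scales that are not good is
then at most
\[
  \frac{mJ/10}{m/3}+\frac J{10}<\frac J2 .
\]
For a given integer $R$ there are $O(n^2)$ points $z$ to consider. A union bound and
Borel--Cantelli finish the proof.
\end{proof}

\subsection{From Good Annuli to Long Paths}

The next two lemmas are deterministic. The first says that at a good scale, one
crossing of the annulus controls the distance from its endpoint to \emph{every}
point of a separating circle.

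\begin{lemma}\label{lem:circle}
Suppose $r$ is good for $(z,\ep)$. Then there is a circle
$S\subset\Ann_{4r,Nr/8}(z)$ centered at $z$ such that, for both orderings $(d,d')$
of $D_h$ and $\hat D_h^{\ep,r}$,
\begin{equation}\label{eq:good}
  d'(u,v;U_r(z))\le(1+\delta)^2\,d(w,v;V_r(z))
\end{equation}
for all $w\in\partial B_{4r}(z)$, $u\in S$ and $v\in\partial B_{Nr/8}(z)$.
\end{lemma}

\begin{proof}
Write $U=U_r(z)$ and $V=V_r(z)$, and let $L$ be the $D_h$-distance across
$\Ann_{4r,Nr/8}(z)$. A path across this annulus crosses the disjoint annuli
$\Ann_{t,2t}(z)$ with $t=4^ir$, $1\le i\le m-2$. The distances across these annuli
therefore sum to at most $L$. The event $F_t(z)$ occurs for at least
$m-2-m/3\ge m/2$ of them, so for one such $t$ the distance across is at most $2L/m$.
The circle $S\coloneqq\partial B_{3t/2}(z)$ then has $D_h(\cdot,\cdot;V)$-diameter
at most $2AL/m\le\delta L$.

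Every path from $w$ to $v$ meets $S$ and has $D_h$-length at least $L$. Hence
\[
  D_h(u,v;W)\le(1+\delta)D_h(w,v;W)\quad\text{for }W\in\{U,V\}.
\]
Both $|u-v|$ and $|w-v|$ are at least $r$, so $G_{r,\ep}(z)$ gives
\begin{align*}
  \hat D_h^{\ep,r}(u,v;U)&\le(1+\delta)D_h(u,v;V)\le(1+\delta)^2D_h(w,v;V),\\
  D_h(u,v;U)&\le(1+\delta)D_h(w,v;U)\le(1+\delta)^2\hat D_h^{\ep,r}(w,v;V).\qedhere
\end{align*}
\end{proof}

Bounds of this form can be combined along a path with no loss in the constant.

\begin{lemma}\label{lem:chain}
Let $d,d'$ be length metrics, let $\lambda,\omega>0$, and let
$P\colon[0,1]\to\CC$ be a path. Suppose that for each point $x$ of $P$ there are a
Euclidean open disk $B$ and a circle $S\subset B$ surrounding $x$ such that
$\overline B$ has $d'$-diameter at most $\omega$ and
\begin{equation}\label{eq:hyp}
  d'(u,v)\le\lambda\,d(x,v;\overline B)
  \quad\text{for all }u\in S,\ v\in\partial B .
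\end{equation}
Then $d'(P(0),P(1))\le\lambda\Len(P;d)+2\omega$.
\end{lemma}

\begin{proof}
We may assume $\Len(P;d)<\infty$. Put $g\coloneqq d'(P(0),\cdot)$, and let $s$ be
the largest time such that
\begin{equation}\label{eq:induct}
  g(P(s))\le\lambda\Len(P|_{[0,s]};d)+\omega .
\end{equation}
It exists because both sides are continuous and the inequality holds at time $0$.
Take $B$ and $S$ for the point $x=P(s)$.

Suppose that $P$ hits $\partial B$ after time $s$, and let $t>s$ be the first such
time. If $P(0)\in B$, then $g(P(t))\le\omega$. Otherwise every path from $P(0)$ to
$x$ meets $S$. As $d'$ is a length metric, a point $u$ minimizing $g$ on $S$ then
has $g(u)\le g(x)$, and \eqref{eq:hyp} yields
\[
  g(P(t))\le g(u)+d'(u,P(t))\le g(x)+\lambda\Len(P|_{[s,t]};d).
\]
In both cases \eqref{eq:induct} holds at time $t$, contradicting the choice of $s$.
So $P(1)\in B$, and $g(P(1))\le g(x)+\omega$. Combine this with \eqref{eq:induct}.
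\end{proof}

\subsection{Proof of Proposition \ref{prop:compare}}

Choose $\delta\in(0,1)$ with $(1+\delta)^2<\lambda$, and take $A$ from
Lemma~\ref{lem:most}. For small $\ep$, put $n\coloneqq\lfloor1/\ep\rfloor$ and let
$b_\ep$ be a median entry of the list $(c_{1/n,r})_{r\in\cR_n}$. Thus at least half
of the entries are at most $b_\ep$, and at least half are at least $b_\ep$. Since
$nr\in[n^\zeta,n^{2\zeta}]$ for $r\in\cR_n$, \eqref{eq:exponent} gives
\begin{equation}\label{eq:b}
  b_\ep=\ep^{1-\xi Q+o(1)}.
\end{equation}
Work on the almost sure event given by Lemmas~\ref{lem:field} and~\ref{lem:most}
and axiom~\ref{ax:weyl}, and fix $f$ and $R$. We verify the hypotheses of
Lemma~\ref{lem:chain} at every $x\in\overline{B_R(0)}$.

\medskip\noindent\emph{Comparing lengths.}
Let $z\in B_{R+1}(0)$ and $r\in\cR_n$. For small $\ep$, the disk $B_{Nr/4}(z)$ lies
in $B_{R+2}(0)$. There Lemma~\ref{lem:field} gives
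\[
  |h_\ep^*-h_{1/n}^*|=O(n^{-1}\log n),\qquad
  |h_{1/n}^*-\hat h_{1/n,r}|=O(n^{-\zeta}\log n).
\]
Since $f$ is bounded and continuous, both $f$ and $f_\ep^*$ equal $f(z)+o(1)$ on
$U_r(z)$. So for paths $P$ in $U_r(z)$,
\begin{equation}\label{eq:lengths}
\begin{aligned}
  \Len(P;D_{h+f})&=e^{\xi f(z)+o(1)}\Len(P;D_h),\\
  \Len(P;b_\ep^{-1}D_{h+f}^\ep)
  &=\frac{c_{1/n,r}}{b_\ep}\,e^{\xi f(z)+o(1)}\Len(P;\hat D_h^{1/n,r}),
\end{aligned}
\end{equation}
with errors uniform in $P$, $z$ and $r$.

\medskip\noindent\emph{Choosing the disk.}
Given $x\in\overline{B_R(0)}$, take $z\in n^{-1}\ZZ^2$ with $|x-z|\le1/n$. For small
$\ep$, more than half of the scales in $\cR_n$ are good for $(z,1/n)$. We can
therefore choose a good $r$ with
\[
  c_{1/n,r}\le b_\ep\ \text{ if }d'=b_\ep^{-1}D^\ep_{h+f},
  \qquad
  c_{1/n,r}\ge b_\ep\ \text{ if }d=b_\ep^{-1}D^\ep_{h+f}.
\]
Let $B\coloneqq B_{Nr/8}(z)$, and let $S$ be the circle from Lemma~\ref{lem:circle}.
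It surrounds $x$ because $|x-z|\le r$. By \eqref{eq:lengths} and the choice of $r$,
inequality \eqref{eq:good} holds for the present pair $(d,d')$ with
$(1+\delta)^2e^{o(1)}$ in place of $(1+\delta)^2$. This constant is less than
$\lambda$ for small $\ep$, uniformly in $x$. A path in $\overline B$ from $x$ to
$v\in\partial B$ stays in $V_r(z)$ from its last visit to $\partial B_{4r}(z)$
onward. Taking $w$ to be the point of that visit proves \eqref{eq:hyp}.

\medskip\noindent\emph{Bounding the diameter.}
The disks $B$ lie in $B_{R+2}(0)$ and have radius $O(\ep^{1-2\zeta})$. Their
$D_{h+f}$-diameters tend to $0$ uniformly, by continuity. Using straight segments,
Lemma~\ref{lem:field} and \eqref{eq:b}, their $b_\ep^{-1}D_{h+f}^\ep$-diameters are
at most
\[
  O\bigl(b_\ep^{-1}\,\ep^{1-2\zeta}\,\ep^{-\xi q}\bigr)
  =\ep^{\xi(Q-q)-2\zeta+o(1)},
\]
which tends to $0$ by the choice of $\zeta$. So Lemma~\ref{lem:chain} applies to
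every path in $\overline{B_R(0)}$ with a common $\omega=o(1)$. \qed

\section{Proof of Theorem \ref{thm:main}}

It remains to pass from paths in a disk to distances, and to replace $b_\ep$ by
$\fa_\ep$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\lambda>1$, and work on the almost sure event on which \eqref{eq:proper} and
the conclusion of Proposition~\ref{prop:compare} hold. Let $f$ be bounded and
continuous, let $K$ be compact, and write $D\coloneqq D_{h+f}$. Since $D$ is
bi-Lipschitz equivalent to $D_h$, we can choose $R$ with $K\subset B_R(0)$ and
\[
  \sup_{x,y\in K}D(x,y)<D(K,\partial B_R(0)).
\]
Let $x,y\in K$. Paths from $x$ to $y$ of nearly minimal $D$-length stay in
$B_R(0)$, so the proposition bounds $b_\ep^{-1}D^\ep_{h+f}(x,y)$ by
$\lambda D(x,y)+o(1)$. In the other direction, take any path from $x$ to $y$ and
stop it if it reaches $\partial B_R(0)$. The endpoint $y'$ of the resulting path
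satisfies $D(x,y)\le D(x,y')$. Apply the proposition to this path with $d'=D$, and
take the infimum over paths. Together these give, uniformly on $K\times K$,
\begin{equation}\label{eq:sandwich}
  \lambda^{-1}D-o(1)\le b_\ep^{-1}D_{h+f}^\ep\le\lambda D+o(1).
\end{equation}

By \eqref{eq:inprob}, every sequence of values of $\ep$ tending to $0$ has a
subsequence along which $\fa_\ep^{-1}D_h^\ep(0,1)\to D_h(0,1)>0$ almost surely.
Comparing with \eqref{eq:sandwich} for $f=0$ and $K=\{0,1\}$, we find that the
deterministic ratios $b_\ep/\fa_\ep$ satisfy
\begin{equation}\label{eq:ratio}
  \lambda^{-1}\le\liminf_{\ep\to0}\frac{b_\ep}{\fa_\ep}
  \le\limsup_{\ep\to0}\frac{b_\ep}{\fa_\ep}\le\lambda .
\end{equation}
Hence, almost surely, for all $f$ and $K$,
\[
  \lambda^{-2}D-o(1)\le\fa_\ep^{-1}D_{h+f}^\ep\le\lambda^2D+o(1)
  \quad\text{uniformly on }K\times K .
\]
Intersecting these events over $\lambda=1+1/k$, $k\ge1$, proves the theorem.
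\end{proof}

\begin{rmk}
The proof also recovers the estimate
$\fa_\ep=\ep^{1-\xi Q}(\log\ep^{-1})^{o(1)}$ stated in the arXiv version of
\cite{Devlin}. Put $\ell(\ep)\coloneqq\log(\ep^{\xi Q-1}\fa_\ep)$. By construction,
$b_\ep=n^{\xi Q-1}e^{\ell(\ep')}$ for some $\ep'\in[\ep^{2\zeta},1]$. So
\eqref{eq:ratio} gives $|\ell(\ep)-\ell(\ep')|\le2\log\lambda$ for all $\ep$ below
some $\ep_0$. Repeating the step $\ep\mapsto\ep'$ leads to $[\ep_0,1]$ in at most
$\log\log\ep^{-1}/\log\frac1{2\zeta}+O(1)$ steps. On that interval $\ell$ is
bounded, by the joint continuity of $h^*_\ep(x)$. Since $\zeta$ does not depend on
$\lambda$, letting $\lambda\downarrow1$ gives $\ell(\ep)=o(\log\log\ep^{-1})$.
\end{rmk}

\end{document}
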